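# A Chern–Weil proof that minimal Lagrangian Riemannian foliations force flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podestà proved that a compact Kähler manifold carrying a Riemannian foliation by minimal Lagrangian leaves is flat. We give a short proof. Minimality makes the metric Ricci-flat, so the $L^2$ norm of its curvature is determined by the characteristic number $p_1\cdot[\omega]^{n-2}$. This number vanishes by counting horizontal degrees. Without minimality, the same count and Yau's theorem show that the manifold is finitely covered by a complex torus.

## 1. Introduction

Manifolds are connected and without boundary, and foliations are smooth and regular.

**Theorem 1** (Podestà [10]). *Let $(M,g,J)$ be a compact Kähler manifold with a Riemannian foliation whose leaves are Lagrangian and minimal. Then $g$ is flat.*

**Previous work.** Hamilton and Kotschick [6] proved flatness when the Lagrangian foliation is parallel. The only proof of Theorem 1 that I know of is the original one in [10], which has three stages.

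1. It computes the curvature through O'Neill's tensors, shows that the scalar curvature vanishes, and deduces Ricci-flatness from $c_1=0$ and the $dd^c$-lemma.
2. It establishes a foliated version of Ros' integral formula, using the geodesic flow on the horizontal sphere bundle.
3. It applies this formula to a tensor of degree seven built from the second fundamental form and its derivative. The result is evaluated using eighth moments of the sphere, a Ricci identity for second derivatives, and commutator identities.

The final integrand has the shape familiar from Calabi's third-derivative estimate [4]. Replacing the sphere bundle by a Bochner formula in Calabi's style would still leave the curvature formulas, the second derivatives and the commutator computation.

**What is new.** The proof below needs none of these stages. Its main point is that a Riemannian Lagrangian foliation of a compact Kähler manifold of complex dimension $n\ge2$ forces
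$$p_1(M)\cdot[\omega]^{n-2}=0 .$$
Indeed, $p_1(M)$ has a representative of horizontal degree $4$, and each factor $\omega$ has horizontal degree $1$. The total is $n+2$, but there are only $n$ horizontal directions.

Apart from the basic properties of connections and curvature, the proof uses only Stokes' theorem and the Chern–Weil transgression formula. It is given in full in Section 2. Section 3 contains two complements that are not needed for Theorem 1. The first recovers Podestà's further conclusion that the foliation is parallel. The second, which appears to be new, is that without minimality $M$ is finitely covered by a complex torus.

**Credit for the ingredients.** The symmetry argument that opens Step 1 also appears in [10]. The relation between Lagrangian mean curvature and the Ricci form goes back to Dazord [5]. Step 2 adapts the degree count in the vanishing theorems of Bott [3] and Pasternack [9] by bringing in the symplectic form. Step 3 is the Ricci-flat case of Apte's formula ([1]; see [2, Chapter 2]). All three steps are proved here.

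## 2. Proof of Theorem 1

Let $\dim_{\mathbb R}M=2n$, let $\nabla$ be the Levi-Civita connection, and let $R$ be its curvature. Put $\omega=g(J\cdot,\cdot)$ and $\mathrm{vol}=\omega^n/n!$.

Write $\mathcal V$ for the tangent bundle of the foliation (the *vertical* bundle) and $\mathcal H=\mathcal V^\perp$ for the *horizontal* bundle. The leaves are Lagrangian, so $\mathcal V=J\mathcal H$. The letters $X,Y,Z$ denote horizontal vector fields, and $E,F$ denote arbitrary ones. Let $X_1,\dots,X_n$ be a local orthonormal frame of $\mathcal H$. It is also a unitary frame of the complex vector bundle $(TM,J)$.

That the foliation is Riemannian means
$$(\mathcal L_Vg)(X,Y)=0\qquad\text{for all vertical }V.$$
Equivalently, the leaves are locally the fibres of a Riemannian submersion [8].

### Step 1. The metric is Ricci-flat

Define
$$h(E,X,Y)=g(\nabla_EX,JY).$$
This is a tensor because $g(X,JY)=0$. Differentiating that same identity and using $\nabla J=0$ shows that $h$ is symmetric in its last two arguments.

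Suppose the first argument is horizontal. Since the foliation is Riemannian,
$$h(X,Y,Z)+h(Y,X,Z)=-(\mathcal L_{JZ}\,g)(X,Y)=0 .$$
Hence $h(X,Y,Z)=-h(Y,Z,X)$. Applying this cyclic shift three times gives
$$h(X,Y,Z)=0. \tag{1}$$

Suppose the first argument is vertical. If $\mathrm{II}$ is the second fundamental form of the leaves, then
$$S(Z,X,Y):=h(JZ,X,Y)=-g\big(\mathrm{II}(JZ,JX),Y\big).$$
Thus $S$ is also symmetric in its first two arguments, and so is totally symmetric. By minimality its trace over the first two arguments vanishes, and therefore so does its trace over the last two. Together with (1), this gives
$$\sum_j h(E,X_j,X_j)=0\qquad\text{for every }E .$$

The connection matrix of $\nabla$ in the unitary frame $(X_j)$ is
$$\theta_{kj}=g(\nabla X_j,X_k)+\sqrt{-1}\,h(\,\cdot\,,X_j,X_k).$$
Its real part is skew-symmetric, so we have shown that $\operatorname{tr}\theta=0$. The curvature matrix $d\theta+\theta\wedge\theta$ then has trace $d\operatorname{tr}\theta=0$. In other words, the Ricci form vanishes:
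$$\sum_j g\big(R(E,F)X_j,JX_j\big)=0. \tag{2}$$
If $n=1$, this already says that $R=0$. From now on let $n\ge2$.

### Step 2. A second connection, and a degree count

Let $\pi:U\to Q$ be a local Riemannian submersion defining the foliation. Its differential identifies $\mathcal H|_U$ with $\pi^*TQ$, so the Levi-Civita connection of $Q$ pulls back to a connection on $\mathcal H|_U$. Two such submersions differ locally by an isometry of their targets. These connections therefore patch to a connection $D$ on $\mathcal H$, the usual transverse Levi-Civita connection. Extend it to $TM=\mathcal H\oplus J\mathcal H$ by setting $D(JX)=J\,DX$.

Let $(\xi^j,\eta^j)$ be the coframe dual to $(X_j,JX_j)$. Locally, the curvature $R^D$ consists of two copies of a curvature pulled back from $Q$. Its matrix entries are thus combinations of the forms $\xi^j\wedge\xi^k$. On the other hand,
$$\omega=\sum_j\xi^j\wedge\eta^j .$$
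So every monomial of $\operatorname{tr}(R^D\wedge R^D)\wedge\omega^{n-2}$ contains $4+(n-2)=n+2$ factors taken from $\xi^1,\dots,\xi^n$. Hence
$$\operatorname{tr}(R^D\wedge R^D)\wedge\omega^{n-2}=0. \tag{3}$$
Here and in the rest of this section, traces are taken over the real bundle $TM$.

### Step 3. The same form for the Levi-Civita connection

Let $\beta$ be a real $J$-invariant $2$-form at a point, with $\sum_j\beta(X_j,JX_j)=0$. By the spectral theorem for Hermitian forms,
$$\omega=\sum_j\sigma_j,\qquad \beta=\sum_j\lambda_j\sigma_j,\qquad \sum_j\lambda_j=0,$$
where the $\sigma_j$ are the area forms of $n$ mutually orthogonal complex lines. Since $|\beta|^2=\sum_j\lambda_j^2$, we get
$$\beta\wedge\beta\wedge\omega^{n-2}=(n-2)!\sum_{j\ne k}\lambda_j\lambda_k\,\mathrm{vol}=-(n-2)!\,|\beta|^2\,\mathrm{vol}. \tag{4}$$

In a real orthonormal frame $(e_a)$ of $TM$, the matrix entries of $R$ are the $2$-forms
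$$\Omega_{ab}(E,F)=g\big(R(E,F)e_b,e_a\big)=g\big(R(e_b,e_a)E,F\big).$$
They are $J$-invariant because $R(e_b,e_a)$ commutes with $J$, and $\sum_j\Omega_{ab}(X_j,JX_j)=0$ by (2). So (4) applies to each of them. As $\Omega_{ba}=-\Omega_{ab}$, we obtain
$$\operatorname{tr}(R\wedge R)\wedge\omega^{n-2}
=-\sum_{a,b}\Omega_{ab}\wedge\Omega_{ab}\wedge\omega^{n-2}
=(n-2)!\sum_{a,b}|\Omega_{ab}|^2\,\mathrm{vol}. \tag{5}$$

### Conclusion

For any two connections on a vector bundle, the traces of the squared curvatures differ by an exact form [7, Appendix C]. Explicitly, put $A=\nabla-D$ and let $R_t$ be the curvature of $D+tA$. The Bianchi identity gives $\frac{d}{dt}\operatorname{tr}(R_t\wedge R_t)=2\,d\operatorname{tr}(A\wedge R_t)$, so
$$\operatorname{tr}(R\wedge R)-\operatorname{tr}(R^D\wedge R^D)=d\tau,\qquad \tau=2\int_0^1\operatorname{tr}(A\wedge R_t)\,dt .$$
Wedge this identity with the closed form $\omega^{n-2}$ and integrate over $M$. By (3), (5) and Stokes' theorem,
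$$(n-2)!\int_M\sum_{a,b}|\Omega_{ab}|^2\,\mathrm{vol}=\int_M d(\tau\wedge\omega^{n-2})=0 .$$
Therefore $R=0$. $\qquad\blacksquare$

## 3. Two complements

Podestà's argument also shows that the foliation is parallel. This follows from flatness by a local computation.

**Corollary 2** ([10]). *Under the hypotheses of Theorem 1, the distributions $\mathcal V$ and $\mathcal H$ are parallel.*

*Proof.* Take the $X_j$ to be horizontal lifts of an orthonormal frame on a local quotient $Q$. For vertical $V$ the bracket $[V,X_j]$ is then vertical, so (1) gives
$$g(\nabla_VX_j,X_k)=g(\nabla_{X_j}V,X_k)=-g(V,\nabla_{X_j}X_k)=0 .$$
The restriction of $\theta$ to a leaf is therefore purely imaginary. By Theorem 1 we have $d\theta+\theta\wedge\theta=0$, and the real part of this equation gives $\theta\wedge\theta=0$ on each leaf.

Write $S_{ijk}=S(X_i,X_j,X_k)$. The last equation says that the matrices $S_i=(S_{ijk})_{j,k}$ commute. Since $S$ is totally symmetric and trace-free,
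$$\sum_{i,j,k}S_{ijk}^2=\sum_{i,j}(S_iS_j)_{ji}=\sum_{i,j}(S_jS_i)_{ji}=\sum_{i,j,k}S_{jjk}S_{iki}=0 .$$
With (1), this gives $h=0$. So $\mathcal H$ is parallel, and hence so is $\mathcal V=J\mathcal H$. $\qquad\blacksquare$

Without minimality the metric need not be flat. An example from [10] is $dx^2+f(x)^2dy^2$ on the $2$-torus, with $f$ positive and nonconstant, foliated by the circles $x=\text{const}$. Podestà recalls a question of Vaisman, whether there are examples other than tori. Step 2 shows that there are no other compact Kähler examples, up to finite covers.

**Theorem 3.** *Let $(M,g,J)$ be a compact Kähler manifold with a Lagrangian foliation that is Riemannian for some metric on $M$, not necessarily $g$. Then the class $[\omega]$ contains a flat Kähler metric, and $M$ has a finite unramified cover by a complex torus.*

*Proof.* In Step 2, give the local quotients $Q$ the metrics induced by the auxiliary metric. The bundle $\mathcal H=J\mathcal V$ is still a complement of $\ker d\pi$. So $D$ is defined as before, and (3) holds when $n\ge2$.

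The connection $D$ is complex linear. In a complex frame lifted from an orthonormal frame of $Q$, its connection matrix is skew-symmetric and hence trace-free. Thus $c_1(M)=0$ in $H^2(M,\mathbb R)$, as also noted in [10].

Yau's theorem [12] states that on a compact Kähler manifold with vanishing real first Chern class, every Kähler class contains a Ricci-flat Kähler metric. Let $\omega'\in[\omega]$ be such a metric, with curvature $R'$. If $n=1$ it is flat. If $n\ge2$, transgression and Stokes' theorem give
$$\int_M\operatorname{tr}(R'\wedge R')\wedge(\omega')^{n-2}=\int_M\operatorname{tr}(R^D\wedge R^D)\wedge\omega^{n-2}=0 .$$
Step 3 used only that the metric is Kähler and Ricci-flat. So (5) applies to $\omega'$ and yields $R'=0$.

By Bieberbach's theorem [11, Chapter 3], a compact flat manifold has a finite Riemannian cover by a flat torus. The lift of $J$ to this torus is parallel, so the cover is a complex torus. $\qquad\blacksquare$

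The finite cover cannot be omitted, even when the leaves are minimal. The foliation of $(\mathbb C/\mathbb Z[i])^2$ by translates of $\mathbb R^2$ descends to the quotient by the free involution $(z,w)\mapsto(z+\tfrac12,-w)$. This quotient has first Betti number $2$, so it is not a torus.
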